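# The minimal ruin probability for Lévy-driven linear stochastic equations with controlled investments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest ruin probability $\Psi(u)$ that an insurance company with capital $u$ can achieve by trading, under convex constraints, in a bank account and several risky assets. The business process and the returns are independent Lévy processes. We show that, whatever the law of the claims, $\Psi(u)$ is of the order of $\mathbf E\ln^+(Y_T/u)$, up to an arbitrarily small relative change of $u$. Here $Y$ is the discounted loss of the company without risky investments. The time $T$ is independent and exponential, and its parameter is the minimal entropy rate of the market. We also find the exact asymptotics of $\Psi$ in the Cramér case, for subexponential and convolution equivalent claims in the classical domains of attraction, and, when the interest rate is positive, for all claims with tails of exponential type.

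## 1. Introduction

A ruin problem with control has the following form. Each strategy produces a scalar process $X$ starting from $u>0$, with the ruin time $\tau:=\inf\{t: X_t\le0\}$. One looks for
$$\Psi(u):=\inf \mathbf P(\tau<\infty),$$
where the infimum is taken over all strategies. This function solves a nonlinear integro-differential equation and is almost never explicit. The basic question is therefore how it decays as $u\to\infty$.

We consider the equation
$$X_t=u+P_t+r\int_0^tX_s\,ds+\int_{]0,t]}A_s\cdot dR_s. \tag{1.1}$$
The Lévy process $P$ describes the business of the company, and $r\ge0$ is the interest rate. The $d$-dimensional Lévy process $R$, independent of $P$, gives the excess returns of the risky assets. The strategy $A$ is the vector of amounts held in these assets. The proportions $A_t/X_{t-}$ must lie in a convex set $K\ni0$.

If the proportions are constant, (1.1) is the model of Kabanov and Pergamenshchikov [18]. They prove, under very weak assumptions, that the ruin probability has the order of a power $u^{-\beta}$ determined by the price process. Thus investments are dangerous even if the claims are small, as was observed in [9]; see [20] for recent work. This raises a natural question: what is the effect of investments when they are managed in the best possible way?

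The question was posed by Browne [7] and by Hipp and Plum [15]. The known answers concern mainly a geometric Brownian motion and compound Poisson claims, and they treat one class of claims at a time.

- For $r=0$ and light tails, Gaier, Grandits and Schachermayer [12] found the exponent. Hipp and Schmidli [16] and Grandits [13] obtained the exact asymptotics.
- Regularly varying claims were studied by Gaier and Grandits [11], and subclasses of subexponential claims by Schmidli [22] and Grandits [14].
- For $r>0$ and light-tailed claims we know of exact results only for exponentially distributed claims, see [3, 4].

Constraints are considered in [1, 3]. Hult and Lindskog [17] allow general prices, but on a finite horizon and for regularly varying claims. See [19] for a survey.

Our aim is a single formula that is valid for all claims. Put $L:=-P$ and
$$Y_t:=\int_{]0,t]}e^{-rs}dL_s,\qquad \kappa:=-\min_{y\in\mathcal C}\ \ln\mathbf E\,e^{-y\cdot R_1},\qquad \mathcal C:=\bigcup_{t\ge0}tK .$$
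In the Black–Scholes model $\kappa$ is half the squared Sharpe ratio. Let $T$ be an independent exponential random variable with parameter $\kappa$. With $\ln^+x:=\ln\max(x,1)$, define
$$I(u):=\mathbf E\ln^+\frac{Y_T}{u}=\int_u^\infty \mathbf P(Y_T>v)\frac{dv}v .$$
The standing assumptions S.1–S.3 of Section 2 are in force throughout. They impose nothing on the claims.

**Theorem 1.1.** *If $\mathbf E\ln^+L_1=\infty$, then $\Psi\equiv1$. Otherwise, for every $\varepsilon\in\,]0,1[$ there is a constant $C$, depending only on $\varepsilon$ and on the market $(r,R,K)$, such that for all sufficiently large $u$*
$$C^{-1}I((1+\varepsilon)u)\le\Psi(u)\le C\,I((1-\varepsilon)u). \tag{1.2}$$
*If $r>0$, the same bounds hold for the ruin probability $\Psi_0$ of the strategy $A=0$.*

So the market enters the answer only through $r$ and $\kappa$. For $r=0$, optimal investment in effect replaces the infinite horizon by an exponential one with mean $1/\kappa$. For $r>0$ we get $\Psi_0((1+\varepsilon)u)\le C\Psi(u)$. Up to a constant factor, no trading strategy is then worth more than an arbitrarily small percentage of additional capital.

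For regular tails we find exact asymptotics. Let $\nu$ be the Lévy measure of $L$, and put $\bar\nu(x):=\nu(]x,\infty[)$ and $\psi(s):=\ln\mathbf Ee^{sL_1}$. A positive function $U$ belongs to the class $\mathcal L(\gamma)$ if $U(x+y)/U(x)\to e^{-\gamma y}$ as $x\to\infty$, for every $y$.

**Theorem 1.2.** *(i) Let $r=0$ and $\psi(\gamma)=\kappa$ for some $\gamma>0$. Let $y^*$ be a minimizer in the definition of $\kappa$, and suppose that the process $P+\gamma^{-1}y^*\cdot R$ does not live on a lattice. Then $e^{\gamma u}\Psi(u)$ has a finite limit. The limit is strictly positive if and only if $\int_{z>1}ze^{\gamma z}\nu(dz)<\infty$.*

*(ii) Let $r>0$ and $\bar\nu\in\mathcal L(\gamma)$, $\gamma>0$. Then $\Psi(u)\sim C_\infty\mathbf P(Y_\infty>u)$ with $0<C_\infty<\infty$.*

The last result concerns the convolution equivalent classes $\mathcal S(\gamma)$, recalled in the Appendix; $\mathcal S(0)$ is the subexponential class. We distinguish two cases.

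- **(F)** $\bar\nu$ is regularly varying with index $-\alpha<0$. Put $\xi:=1/\alpha$, $a(u):=u/\alpha$ and $\kappa_\xi:=-\inf_{\pi\in K}\ln\mathbf E\,\mathcal E_1(\pi\cdot R)^{-\alpha}$, where $\mathcal E$ is the stochastic exponential.
- **(G)** $\bar\nu(u+a(u)v)/\bar\nu(u)\to e^{-v}$ for all $v$ and some function $a>0$. Put $\xi:=0$ and $\kappa_0:=\kappa$.

For $\gamma>0$ condition (G) holds automatically, with $a=1/\gamma$.

**Theorem 1.3.** *Let $\bar\nu\in\mathcal S(\gamma)$, $\gamma\ge0$, satisfy (F) or (G). If $r=0$, suppose that $\psi(\gamma)<\kappa$. Then*
$$\Psi(u)\sim\frac{J\,\bar\nu(u)}{\kappa_\xi-\psi(\gamma)+ru/a(u)},$$
*where $J:=1+\int_0^\infty\gamma e^{\gamma x}\Psi(x)dx<\infty$. In particular, $J=1$ for $\gamma=0$.*

We use neither the smoothness of $\Psi$ nor the existence of an optimal strategy. The mechanism behind Theorem 1.1 is the following. By investing a small fixed part of its capital, the company can double the whole within a time whose tail is roughly $e^{-\kappa t}$. No strategy achieves a better rate. This is a version of Stein's lemma, related to the asymptotic arbitrage of Föllmer and Schachermayer [8]. The exact results rest on a comparison principle and on the convexity of suitable powers of test functions.

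Section 2 contains the assumptions and some facts on the market. Section 3 reduces the control problem to the construction of test functions. In Section 4 we study the maximal function of $Y$. Theorem 1.1 is proved in Section 5, and Theorems 1.2 and 1.3 in Section 6. Section 7 gives examples. The Appendix collects the facts on tails that we need.

## 2. Preliminaries on Lévy markets

We work with the filtration generated by $(P,R)$. A strategy $A$ is *admissible* if it is predictable and locally bounded, $A_t\in X_{t-}K$ for $t\le\tau$, and $A_t=0$ for $t>\tau$. Only such strategies are considered.

**Standing assumptions.**

**S.1** *$\mathbf E\ln^+P_1<\infty$ and $\mathbf E|R_1|<\infty$.*

**S.2** *The set $K$ is convex and contains $0$. Moreover, $\pi\cdot z\ge-1$ for all $\pi\in K$ and all $z$ in the support of the Lévy measure $\Pi$ of $R$.*

**S.3** *The minimum defining $\kappa$ is attained at some $y^*\in\mathcal C$, and $\kappa>0$.*

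Assumption S.2 says that a jump of prices cannot create a debt. For continuous $R$ it allows $K=\mathbb R^d$. Assumption S.3 holds, for instance, if $\mathcal C$ is closed, $\mathbf E\,\pi\cdot R_1>0$ for some $\pi\in K$, and $\mathbf P(y\cdot R_1<0)>0$ for all nonzero $y\in\mathcal C$.

Let $\mu:=\mathbf ER_1$, and let $\Sigma$ be the Gaussian covariance of $R$. We write $\Pi(f)$ for the integral of $f(z)$ with respect to $\Pi$. The triplet of $L$ for the truncation function $z\mathbf 1_{\{|z|\le1\}}$ is $(a_L,\sigma_L^2,\nu)$.

For $\xi\ge-1/2$ put $f_\xi(v):=(1+\xi v)_+^{-1/\xi}\in[0,\infty]$, with $f_0(v):=e^{-v}$, and
$$H_\xi(y):=-y\cdot\mu+\frac{1+\xi}2\,y\cdot\Sigma y+\Pi\big(f_\xi(y\cdot z)-1+y\cdot z\big).$$
For $y\in\mathcal C$ the jumps of $y\cdot R$ are bounded from below, and $\mathbf Ee^{-y\cdot R_t}=e^{tH_0(y)}<\infty$. For $\xi>0$ and $\xi y\in K$ the Lévy–Khintchine formula gives
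$$\mathbf E\,\mathcal E_t(\xi y\cdot R)^{-1/\xi}=e^{tH_\xi(y)}. \tag{2.1}$$
In agreement with the Introduction, define $\kappa_\xi:=-\inf H_\xi(y)$. The infimum is over $y\in K/\xi$ if $\xi>0$, and over $y\in\mathcal C$ if $\xi\le0$.

On each finite time interval, let $\mathbf Q$ be the measure with the density process $D_t:=e^{-y^*\cdot R_t+\kappa t}$. In the absence of constraints this is the minimal entropy martingale measure [10]. Under $\mathbf Q$ the process $R$ is a Lévy process with the mean
$$\mu^Q=\mu-\Sigma y^*+\Pi(z(p-1)),\qquad p=p(z):=e^{-y^*\cdot z}.$$
For $y\in\mathcal C$, the derivative of $H_0$ at $y^*$ in the direction $y$ is $-y\cdot\mu^Q$. The direction $-y^*$ is also feasible. Hence
$$y\cdot\mu^Q\le0\quad\text{for all }y\in\mathcal C,\qquad y^*\cdot\mu^Q=0. \tag{2.2}$$

**Lemma 2.1.** *The function $\xi\mapsto\kappa_\xi$ is strictly positive and continuous at every $\xi\ge0$. Moreover, $H_\xi(y^*)\to-\kappa$ as $\xi\downarrow0$.*

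*Proof.* Since $f_\xi$ increases with $\xi$ and the feasible sets decrease, $\kappa_\xi$ is nonincreasing. For $\xi>0$ and $\pi\in K$ the quantity $\xi H_\xi(\pi/\xi)$ is nonincreasing in $\xi$, because so is $\xi(e^{s/\xi}-1)$ for every real $s$. Thus $\xi\kappa_\xi$ is nondecreasing, and continuity on $]0,\infty[$ follows.

Dominated convergence gives $H_\xi(y^*)\to H_0(y^*)$ as $\xi\downarrow0$. Hence $\kappa_{0+}=\kappa$, and therefore $\kappa_\xi>0$ for all $\xi$.

Let $\xi<0$ and $s:=1/(1+\xi)\in\,]1,2]$. For $y\in\mathcal C$ we have by (2.2)
$$-H_\xi(y)\le-H_\xi(y)-y\cdot\mu^Q=y\cdot\Sigma y^*-\frac{y\cdot\Sigma y}{2s}+\Pi\big(1-f_\xi(y\cdot z)-p\,y\cdot z\big).$$
Maximizing the quadratic part and the integrand separately, we get
$$\kappa_\xi\le\frac s2\,y^*\cdot\Sigma y^*+\Pi\Big(1-p+\frac{p^s-p}{s-1}\Big).$$
The integrand lies between $0$ and the integrable function $(p-1)^2$. As $s\downarrow1$ the bound tends to
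$$\tfrac12y^*\cdot\Sigma y^*+\Pi(1-p+p\ln p)=-H_0(y^*)-y^*\cdot\mu^Q=\kappa .\qquad\square$$

The solution of (1.1) satisfies
$$e^{-rt}X_t=u-Y_t+G_t,\qquad G_t:=\int_{]0,t]}e^{-rs}A_s\cdot dR_s. \tag{2.3}$$

**Lemma 2.2.** *We have $G_t\ge-u+\inf_{s\le t}Y_s$. Conditionally on the whole path of $P$, the process $G$ is a $\mathbf Q$-supermartingale on every finite interval.*

*Proof.* Before $\tau$ the bound follows from (2.3). By S.2, $G_\tau\ge G_{\tau-}-e^{-r\tau}X_{\tau-}=Y_{\tau-}-u$. After $\tau$ the process $G$ is constant.

When the path of $P$ is fixed, $A$ is a predictable $\mathcal C$-valued functional of $R$. By (2.2), $G$ is a local $\mathbf Q$-supermartingale. It is bounded from below on finite intervals, so it is a supermartingale. $\square$

## 3. Control problem: a reduction

Put $\Psi:=1$ on $]-\infty,0]$. A strategy admissible for $u$ is admissible for any larger capital, because $K$ is convex and contains $0$. Hence $\Psi$ is nonincreasing.

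**Lemma 3.1.** *For every strategy and every stopping time $\sigma\le\tau$,*
$$\Psi(u)\le\mathbf E[\Psi(X_\sigma);\,\sigma<\infty]\le\mathbf P(\tau<\infty).$$

*Proof.* Given $\mathcal F_\sigma$, the increments of $(P,R)$ after $\sigma$ have the original law, and the rest of the strategy is admissible for the capital $X_\sigma$. This gives the second inequality.

Let $\{x_j\}$ consist of the positive rationals and the positive discontinuity points of $\Psi$. Fix $\eta>0$. If $X_\sigma>0$, take the first $j$ with $x_j\le X_\sigma$ and $\Psi(x_j)\le\Psi(X_\sigma)+\eta$. Switching at $\sigma$ to a strategy that is $\eta$-optimal for $x_j$ gives the first inequality up to $2\eta$. $\square$

The generator of $X$ is $\mathcal G^Aw:=\mathcal Aw+rxw'+\mathcal M^Aw$, where
$$\mathcal Aw(x):=-a_Lw'(x)+\tfrac12\sigma_L^2w''(x)+\int\big(w(x-z)-w(x)+z\mathbf 1_{\{|z|\le1\}}w'(x)\big)\nu(dz),$$
$$\mathcal M^Aw(x):=A\cdot\mu\,w'(x)+\tfrac12A\cdot\Sigma A\,w''(x)+\Pi\big(w(x+A\cdot z)-w(x)-A\cdot z\,w'(x)\big).$$
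Put $\sigma_b:=\inf\{t:X_t\le b\}$.

**Lemma 3.2.** *Let $b\ge0$, and let $w\ge0$ be a bounded Borel function on $\mathbb R$, of class $C^2$ in a neighbourhood of $[b,\infty[$.*

*(i) Suppose that $w\ge\Psi$ on $]-\infty,b]$ and $\mathcal G^{A(x)}w(x)\le0$ for $x\ge b$, where $A(x)\in xK$ is Lipschitz. Then $\Psi\le w$.*

*(ii) Suppose that $w\le\Psi$ on $]-\infty,b]$ and $w(\infty)=0$. Suppose also that $\mathcal G^Aw(x)\ge\delta(x)$ for all $x>b$ and $A\in xK$, where $\delta>0$ is bounded away from zero on bounded sets. Then $\Psi\ge w$.*

*Proof.* Let $u>b$. Write $w$ as the sum of a bounded $C^2$-function and a bounded function vanishing near $[b,\infty[$. Apply the Itô formula to the first and the compensation formula to the second. It follows that
$$w(X_{t\wedge\sigma_b})-\int_0^{t\wedge\sigma_b}\mathcal G^{A_s}w(X_s)\,ds$$
is a local martingale.

(i) For $A_t=A(X_{t-})\mathbf 1_{\{t\le\sigma_b\}}$ the process $w(X_{t\wedge\sigma_b})$ is a nonnegative supermartingale. By Lemma 3.1, $w(u)\ge\mathbf E[\Psi(X_{\sigma_b});\sigma_b<\infty]\ge\Psi(u)$.

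(ii) For any strategy $w(X_{t\wedge\sigma_b})$ is a bounded submartingale, and $\mathbf E\int_0^{\sigma_b}\delta(X_s)ds<\infty$. For each $\eta>0$ we have $w\le\eta+C_\eta\delta$ on $]b,\infty[$. Therefore $\liminf_{t\to\infty}\mathbf E[w(X_t);t<\sigma_b]=0$. Hence $w(u)\le\mathbf E[\Psi(X_{\sigma_b});\sigma_b<\infty]\le\mathbf P(\tau<\infty)$. $\square$

We shall estimate $\mathcal M^Aw$ as follows. Suppose that $w$ is $C^2$ on an interval, with $w>0$ and $w'<0$, and put $a_w:=-w/w'$. Then $a_w^2w''=(1+a_w')w$. If $a_w'\ge\xi$ on the interval, integration of $1/a_w$ gives
$$w(x')\ge w(x)f_\xi\big((x'-x)/a_w(x)\big) \tag{3.1}$$
for any two of its points. If $a_w'(x)\ge\xi$ and (3.1) holds for all $x'=x+A\cdot z$, $z\in\operatorname{supp}\Pi$, then
$$\mathcal M^Aw(x)\ge w(x)H_\xi(A/a_w(x)). \tag{3.2}$$
The same statements hold with all the inequalities involving $\xi$ reversed. Note that $x+A\cdot z\ge0$ when $A\in xK$.

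## 4. Tails of the maximal function

Let $T_q$ be an independent exponential time with parameter $q>0$. Put $Y^*_t:=\sup_{s\le t}Y_s$, $\theta_v:=\inf\{t:Y_t>v\}$, and
$$\varphi_q(v):=\mathbf P(Y^*_{T_q}>v)=\mathbf Ee^{-q\theta_v},\qquad \Phi_q(u):=\int_u^\infty\varphi_q(v)\frac{dv}v,\qquad N(u):=\int_u^\infty\bar\nu(v)\frac{dv}v .$$
The function $N$ is finite if and only if $\mathbf E\ln^+L_1<\infty$. After a stopping time $\sigma$ the increments of $Y$ are $e^{-r\sigma}Y'$, where $Y'$ is an independent copy of $Y$.

In this section and the next, $n\ge2$ is an integer and $\rho:=1-1/n$.

**Lemma 4.1.** *Let $q>0$ and $\Lambda\ge1$. For all sufficiently large $u$:*

*(a) $\varphi_q(u)\le2\mathbf P(Y_{T_q}>\rho u)$; consequently, $I(u)\le\Phi_\kappa(u)\le2I(\rho u)$;*

*(b) $\sum_{k\ge0}\varphi_q(2^ku)\le n\Phi_q(\rho u)$;*

*(c) $\Phi_q(u)\le\varphi_q(u)\ln(9\Lambda)+2q^{-1}N(\Lambda u)$;*

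*(d) if $r=0$, then $\varphi_{\rho q}(u)\le2n\,\varphi_q(\rho^2u)$;*

*(e) if $r>0$, then $\mathbf P(Y^*_\infty>u)\le n(2n)^{q/r}\Phi_q(\rho^2u)$.*

*Proof.* (a) Use the Markov property at $\theta_u$ and the lack of memory of $T_q$. For large $u$ we have $\mathbf P(Y_{T_q}>-u/n)\ge1/2$.

(b) The intervals $]\rho2^ku,2^ku]$ are disjoint, and each has $dv/v$-measure at least $1/n$.

(c) We use the argument of the Hoffmann-Jørgensen inequality. The probability that $Y$ has a jump larger than $v$ before $T_q$ is at most $\bar\nu(v)/q$. If there is no such jump, $Y$ does not exceed $2v$ when it first passes $v$. Hence
$$\varphi_q(3v)\le\varphi_q(v)^2+\bar\nu(v)/q. \tag{4.1}$$
If $\varphi_q(u)\le1/2$, then for any finite $u'>u$
$$\int_u^{u'}\varphi_q(v)\frac{dv}v\le\varphi_q(u)\ln3+\int_u^{u'}\varphi_q(3v)\frac{dv}v\le\varphi_q(u)\ln3+\frac12\int_u^{u'}\varphi_q(v)\frac{dv}v+\frac{N(u)}q .$$
This proves (c) for $\Lambda=1$. Apply it at the point $\Lambda u$, and use $\Phi_q(u)\le\varphi_q(u)\ln\Lambda+\Phi_q(\Lambda u)$.

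(d) Split $L_t$ into $n$ increments over intervals of equal length. The $n$ sums obtained by deleting one increment have the arithmetic mean $\rho L_t$, and each is distributed as $L_{\rho t}$. Therefore
$$\mathbf P(L_t>v)\le n\mathbf P(L_{\rho t}>\rho v).$$
Since $\rho T_{\rho q}$ is distributed as $T_q$, the claim follows from (a).

(e) Define $t_0$ by $e^{rt_0}=2n$. Then $Y^*_\infty\le\sum_{k\ge0}(2n)^{-k}\zeta_k$, where each $\zeta_k$ is distributed as $Y^*_{t_0}$. If $\zeta_k\le\rho2^ku$ for all $k$, this sum is at most $u$. It remains to use the bound $\mathbf P(Y^*_{t_0}>v)\le e^{qt_0}\varphi_q(v)$ and (b). $\square$

Statements (d) and (e) allow us to trade a change of the rate $q$ for a small change of the level.

## 5. Bounds for $\Psi$

In this section, constants in the estimates of $\Psi$ depend only on the market and on the parameters $n$ and $q$. The meaning of "large $u$" may depend on $P$.

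**Proposition 5.1.** *For large $u$ we have $\Psi(u)\le CI(\rho^5u)$. If $r>0$, the same holds for $\Psi_0$.*

*Proof.* For $r>0$, use $\Psi(u)\le\Psi_0(u)\le\mathbf P(Y_\infty^*>\rho u)$ and Lemma 4.1(e),(a).

Let $r=0$. By Lemma 2.1 there is $\xi>0$ such that $\pi:=\xi y^*\in\frac12K$ and $H_\xi(y^*)\le-\rho\kappa$. Put $S:=\mathcal E(\pi\cdot R)>0$ and $\sigma:=\inf\{t:S_t\ge2n\}$. By (2.1) and the Chebyshev inequality,
$$\mathbf P(\sigma\ge t)\le\mathbf P(S_{t-}\le2n)\le(2n)^{1/\xi}e^{-\rho\kappa t}.$$

A *round at level $v$* starts with a capital at least $v$ and uses $A_t=(v/n)S_{t-}\pi$ up to $\sigma\wedge\theta_{\rho v}$. During the round
$$X_t\ge\rho v-Y_t+(v/n)S_t .$$
In particular $X_{t-}\ge(v/n)S_{t-}$, so the constraint is satisfied. Call the round successful if $\sigma<\theta_{\rho v}$. In that case $X>0$ on $[0,\sigma]$ and $X_\sigma\ge2v$. By the independence of $P$ and $R$, the round fails with probability at most $(2n)^{1/\xi}\varphi_{\rho\kappa}(\rho v)$.

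Play consecutive rounds at the levels $u,2u,4u,\dots$, restarting the processes each time, and stop investing after the first failure. The successive copies of $\sigma$ are i.i.d. and strictly positive, so the rounds do not accumulate. If all rounds succeed, there is no ruin. By Lemma 4.1(d),(b),(a),
$$\Psi(u)\le(2n)^{1/\xi}\sum_{k\ge0}\varphi_{\rho\kappa}(\rho2^ku)\le C'\sum_{k\ge0}\varphi_\kappa(\rho^32^ku)\le CI(\rho^5u).\qquad\square$$

The lower bound comes from two estimates. The first is a change of measure, as in Stein's lemma.

**Lemma 5.2.** *Let $q>\kappa$. There is $c>0$ such that $\Psi(u)\ge c\,\varphi_q(u/\rho)$ for large $u$.*

*Proof.* By (2.2) and the law of large numbers, there is $M$ such that
$$\mathbf Q\big(y^*\cdot R_t<-(q-\kappa)t-M\big)\le\frac1{4n+2}\qquad\text{for all }t\ge0 .$$
Put $\theta:=\theta_{u/\rho}$ and $\theta^-:=\inf\{t:Y_t<-u\}$. Take any strategy, and fix a path of $P$ for which $\theta<\theta^-$. Then $\theta$ is a finite deterministic time.

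By Lemma 2.2, $2u+G$ is a nonnegative $\mathbf Q$-supermartingale on $[0,\theta]$. Hence
$$\mathbf Q(G_\theta<u/n\,|\,P)\ge1-\frac{2u}{2u+u/n}=\frac1{2n+1}.$$
On the event $\{G_\theta<u/n\}$ we have $X_\theta<0$, by (2.3). On a part of this event of $\mathbf Q$-probability at least $1/(4n+2)$ we also have $D_\theta^{-1}\ge e^{-q\theta-M}$. Integrating over the paths of $P$, we get
$$\mathbf P(\tau<\infty)\ge\frac{e^{-M}}{4n+2}\,\mathbf E[e^{-q\theta};\,\theta<\theta^-].$$
By the Markov property, $\mathbf E[e^{-q\theta};\theta^-<\theta]\le\mathbf Ee^{-q\theta^-}\,\varphi_q(u/\rho)$. Since $\mathbf Ee^{-q\theta^-}\le1/2$ for large $u$, the result follows. $\square$

The second estimate uses the fact that the capital cannot grow faster than exponentially.

**Lemma 5.3.** *If $N\equiv\infty$, then $\Psi\equiv1$. Otherwise there are $c>0$ and $\Lambda\ge1$ such that $\Psi(u)\ge cN(\Lambda u)$ for large $u$.*

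*Proof.* Put $c_0:=|y^*\cdot\mu|+1$. For $v\ge u$ and $M>0$ consider the following events, where $k$ runs over all integers $k\ge1$:
$$\Gamma_1:=\Big\{\inf_{t\le k}Y_t\ge-ve^k\ \ \forall k\Big\},\qquad\Gamma_2:=\{y^*\cdot R_k\le c_0k+M\ \ \forall k\},$$
$$\Gamma_3:=\Big\{\sup_{t\le k}G_t\le2ve^{(c_0+2)k+2M}\ \ \forall k\Big\}.$$
Integration by parts gives $-Y_t\le\sup_{s\le t}P_s$. By S.1 and the Borel–Cantelli lemma, this supremum is a.s. at most $e^{o(t)}$. Thus $\mathbf P(\Gamma_1)\to1$ as $v\to\infty$. Also, $\mathbf P(\Gamma_2)\to1$ as $M\to\infty$.

On $\Gamma_1$ we have $G\ge-2ve^k$ on $[0,k]$. By Lemma 2.2 and the maximal inequality, the $k$-th condition in $\Gamma_3$ then fails with conditional $\mathbf Q$-probability at most $e^{-(c_0+1)k-2M}$. The $k$-th condition in $\Gamma_2$ implies $D_k^{-1}\le e^{c_0k+M}$. Consequently,
$$\mathbf P\big((\Gamma_1\cap\Gamma_2)\setminus\Gamma_3\big)\le\sum_{k\ge1}e^{-k-M}\le e^{-M}.$$
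On $\Gamma:=\Gamma_1\cap\Gamma_2\cap\Gamma_3$ we have $X_t\le\Lambda ve^{c_1t}$ for all $t$, where $\Lambda:=4e^{c_0+2+2M}$ and $c_1:=c_0+2+r$.

The processes $P$ and $R$ have no common jumps, so a claim exceeding $X_{t-}$ causes ruin. By the compensation formula,
$$\mathbf P(\tau<\infty)\ge\mathbf E\int_0^\tau\bar\nu(X_t)\,dt\ge c_1^{-1}N(\Lambda v)\,\mathbf P(\Gamma,\ \tau=\infty).$$
If $N\equiv\infty$, then $\mathbf P(\Gamma,\tau=\infty)=0$. Since $\mathbf P(\Gamma)$ can be made arbitrarily close to one, ruin is certain.

Otherwise, fix $M$ so that $\mathbf P(\Gamma_2)-e^{-M}\ge3/4$. Take $v=u$ so large that $\mathbf P(\Gamma_1)\ge3/4$ and $N(\Lambda u)\le c_1$. Then $\mathbf P(\Gamma)\ge1/2$. So either $\mathbf P(\tau<\infty)\ge1/4$ or $\mathbf P(\Gamma,\tau=\infty)\ge1/4$. In both cases $\mathbf P(\tau<\infty)\ge N(\Lambda u)/(4c_1)$. $\square$

In particular, $\Psi>0$ everywhere if $\bar\nu>0$ everywhere.

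**Proof of the main theorem.** In view of Proposition 5.1 and Lemma 5.3, only the lower bound in (1.2) remains to be proved. Put $q:=\kappa/\rho$. Lemmas 5.2, 5.3 and 4.1(c) give
$$\Phi_q(u/\rho)\le C\Psi(u).$$

If $r=0$, we integrate Lemma 4.1(d) and obtain $\Phi_\kappa(u/\rho^3)\le2n\Phi_q(u/\rho)$.

If $r>0$, Lemma 4.1(e) gives $\varphi_\kappa(u/\rho^3)\le\mathbf P(Y^*_\infty>u/\rho^3)\le C\Phi_q(u/\rho)$. We then apply Lemma 4.1(c) with the rate $\kappa$, together with Lemma 5.3.

In both cases $I(u/\rho^3)\le\Phi_\kappa(u/\rho^3)\le C\Psi(u)$. Since $n$ is arbitrary, Theorem 1.1 follows. $\square$

**Remark 5.4.** One cannot take $\varepsilon=0$ in (1.2). In the setting of Theorem 1.2(i), the martingale $e^{\gamma L_t-\kappa t}$ gives $\varphi_\kappa(v)\le e^{-\gamma v}$. Hence $I(u)\le e^{-\gamma u}/(\gamma u)$, whereas $e^{\gamma u}\Psi(u)$ may have a positive limit.

## 6. Exact asymptotics

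### 6.1. The Cramér case

Here we prove Theorem 1.2(i). The strategy with constant amounts goes back to [7, 12], and the change of measure is the one used in [16].

*Existence of the limit.* Put $Z:=P+\gamma^{-1}y^*\cdot R$. Then $e^{-\gamma Z}$ is a martingale; let $\tilde{\mathbf P}$ be the measure with this density process. Under $\tilde{\mathbf P}$ the process $L$ has the Lévy measure $\tilde\nu(dz)=e^{\gamma z}\nu(dz)$ and the mean $\tilde m=\psi'(\gamma-)\ge\kappa/\gamma$. By (2.2), $-Z$ has the same mean. This mean is finite exactly when $\int_{z>1}z\,\tilde\nu(dz)<\infty$.

Let $O_v$ be the overshoot of $-Z$ over the level $v$. We use the renewal theorem for the non-lattice ladder height process, see [5]. If $\tilde m=\infty$, then $O_v\to\infty$ in $\tilde{\mathbf P}$-probability. If $\tilde m<\infty$, the law of $O_v$ converges weakly to a probability $\lambda$ with $\lambda([0,\delta])>0$ for all $\delta>0$.

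Put $F(x):=e^{\gamma x}\Psi(x)$, and let $\bar F(x):=e^{\gamma x}\Psi(x-)$, which is upper semicontinuous. Take $x>0$ such that $y^*/\gamma\in xK$. The strategy $A=y^*/\gamma$ can be used until the capital falls below $x$. Lemma 3.1 and the change of measure give
$$F(u)\le\tilde{\mathbf E}\,\bar F(x-O_{u-x})\le e^{\gamma x},\qquad u>x .$$
So $F$ is bounded, and $F(u)\to0$ if $\tilde m=\infty$.

Let $\tilde m<\infty$ and $\ell:=\limsup F=\limsup\bar F$. Letting $u\to\infty$ and using the monotonicity of $\Psi$, we get for all large $x$
$$\ell\le\int\bar F(x-y)\lambda(dy)\le\lambda([0,\delta])\,e^{2\gamma\delta}F(x-2\delta)+\int_{y>\delta}\bar F(x-y)\lambda(dy).$$
As $x\to\infty$, the upper limit of the last integral is at most $\ell\,\lambda(]\delta,\infty[)$. Hence $\liminf F\ge e^{-2\gamma\delta}\ell$ for every $\delta>0$, and $F$ converges.

*Positivity.* Let $\tilde m<\infty$. For $x\ge0$ put
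$$g(x):=\frac{8e}{\tilde m}\Big(e^{-x}+\int_{z>1}ze^{-x/z}\tilde\nu(dz)\Big).$$
This function is convex and decreases to zero. For $x\ge1$ we have $|g'(x)|\ge(8/\tilde m)\,\tilde\nu(]x,\infty[)$. Choose $B\ge1$ with $g(B)\le1$ and $\int_{z>B}z\,\tilde\nu(dz)\le\tilde m/2$.

Let $U(x):=1+g(x+B)$ for $x\ge-B$, and $U(x):=0$ otherwise. Put $w(x):=ce^{-\gamma x}U(x)$, with $c>0$ so small that $w\le1$. For $x>0$,
$$c^{-1}e^{\gamma x}(\mathcal Aw-\kappa w)(x)=-\tilde mU'(x)+\tfrac12\sigma_L^2U''(x)+\int\big(U(x-z)-U(x)+zU'(x)\big)\tilde\nu(dz).$$
By convexity, the integrand is nonnegative for $z\le x+B$. So the right-hand side is at least
$$\frac{\tilde m}2|U'(x)|-2\tilde\nu(]x+B,\infty[)\ge\frac{\tilde m}4|U'(x)|>0 .$$
On $[-B,\infty[$ the function $w$ is a mixture of exponentials. It is therefore log-convex, that is, $a_w'\ge0$. By (3.2), $\mathcal M^Aw(x)\ge-\kappa w(x)$ for all $A\in xK$. Lemma 3.2(ii) with $b=0$ gives $\Psi(u)\ge ce^{-\gamma u}$. $\square$

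### 6.2. Ruin by one large claim

Here we prove Theorem 1.3. Put $\beta(x):=\kappa_\xi-\psi(\gamma)+rx/a(x)$. For large $x$ this function is positive and bounded away from zero. By Section 8.2 there is a $C^2$-function $h>0$ on a half-line such that
$$h\sim\bar\nu/\beta,\qquad a_h\sim a,\qquad a_h'\to\xi,\qquad1/a_h\to\gamma .$$
We must show that $\Psi/h\to J$.

Take a bounded $C^2$-function $\chi$ with $|\chi'|,|\chi''|\le\eta<1/2$, and put $m(x):=\exp\chi(-\ln h(x))$. Let $\|m\|$ be the supremum of $m$. Our test functions are
$$w:=\Psi\ \text{ on }]-\infty,B[,\qquad w:=mh\ \text{ on }[B,\infty[ .$$
On $[B,\infty[$ we have
$$a_w=\frac{a_h}{1-\chi'},\qquad a_w'=\frac{a_h'}{1-\chi'}+\frac{\chi''}{(1-\chi')^2}. \tag{6.1}$$
Put $J_B:=1+\int_0^B\gamma e^{\gamma x}\Psi(x)dx$. Since $\bar\nu\in\mathcal L(\gamma)$, and $\Psi$ is monotone and equals one on $]-\infty,0]$,
$$\frac1{\bar\nu(x)}\int_{z>x-B}\Psi(x-z)\nu(dz)\to J_B,\qquad x\to\infty. \tag{6.2}$$

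**Lemma 6.1.** *Let $\delta>0$, and let $B$ be sufficiently large. There are $\eta>0$ and $b>2B$ such that the following holds for all $\chi$ as above and all $x\ge b$.*

*(i) For some Lipschitz function $A(x)\in xK$,*
$$\mathcal G^{A(x)}w(x)\le\big(J_B-m(x)+\delta(1+\|m\|)\big)\bar\nu(x).$$

*(ii) If $\|m\|\le J_B$, then for all $A\in xK$*
$$\mathcal G^Aw(x)\ge\big(J_B-m(x)-\delta(1+\|m\|)\big)\bar\nu(x).$$

*Proof.* We choose $B$ first, then $\eta$, then $b$. All estimates are uniform in $\chi$. We have $\beta w\sim m\bar\nu$, and $\beta$ is bounded away from zero. Hence errors that are small multiples of $w$, of $\beta w$ or of $(1+\|m\|)\bar\nu$ are acceptable.

*The business part.* Split $\mathcal Aw(x)$ into three terms.

The first is $\int_{z>x-B}w(x-z)\nu(dz)$. By (6.2) it is equivalent to $J_B\bar\nu(x)$.

The second is $\int_{B<z\le x-B}w(x-z)\nu(dz)$. Since $h\le C\bar\nu$, property (8.1) shows that it is a small multiple of $\|m\|\bar\nu(x)$.

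The remaining term involves only the values of $w$ on $[x-B,\infty[$, where $w$ decreases. By (6.1), as $x\to\infty$ and $\eta\to0$, we have $w'/w\to-\gamma$, $w''/w\to\gamma^2$ and $w(x-z)/w(x)\to e^{\gamma z}$ locally uniformly in $z$. By dominated convergence, the ratio of this term to $w(x)$ tends to
$$\psi(\gamma)-\int_{z>B}e^{\gamma z}\nu(dz),$$
which is close to $\psi(\gamma)$ for large $B$.

*The interest.* By (6.1), the term $rxw'(x)=-rxw(x)/a_w(x)$ differs from $-rxw(x)/a(x)$ by a small multiple of $\beta w$.

*The market, upper bound.* By Lemma 2.1 we can choose $\xi'>\xi$ and $y\in K/\xi'$ with $H_{\xi'}(y)$ close to $-\kappa_\xi$. Fix $\xi''\in\,]\xi,\xi'[$. For small $\eta$ and large $x$ we have $a_w(x)\le\xi''x$ and $a_w'(x)\le\xi''$. Then $A(x):=a_w(x)y$ is Lipschitz and belongs to $xK$. Moreover, $x+A(x)\cdot z\ge(1-\xi''/\xi')x$, so these points are large too. The reverse form of (3.2) gives $\mathcal M^{A(x)}w(x)\le H_{\xi'}(y)w(x)$.

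*The market, lower bound.* Choose $\xi'<\xi$ with $\kappa_{\xi'}$ close to $\kappa_\xi$, and with $\xi'>0$ if $\xi>0$. For large $B$ and small $\eta$ we have $a_w'\ge\xi'$ on $[B,\infty[$. So (3.1) holds with $\xi'$ for all $x'\ge B$.

For $0\le x'<B$ the left-hand side of (3.1) is at least $\Psi(B)>0$. The right-hand side is at most $J_Bh(x)f_{\xi'}(-x/a_w(x))$, and this tends to zero. Indeed, in case (F) the ratio $\xi'x/a_w(x)$ stays below a constant smaller than one. In case (G) the last factor grows at most polynomially, while $h$ decays faster than any power.

Thus, for large $x$, (3.1) holds for all $x'\ge0$. If $A\in xK$, then $A/a_w(x)$ is feasible in the definition of $\kappa_{\xi'}$. By (3.2), $\mathcal M^Aw(x)\ge-\kappa_{\xi'}w(x)$.

In both cases the principal terms add up to $J_B\bar\nu-\beta w$. $\square$

**Proof of Theorem 1.3.** First take $\delta=1/2$ and $m\equiv M$, where $M\ge2J_B+1$ and $Mh(b)\ge1$. By Lemmas 6.1(i) and 3.2(i), $\Psi\le Mh$ on a half-line. In particular $J<\infty$, and we may assume that $M>J$.

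Next take $\delta$ so small that $c:=J+\delta(1+M)<M$, and take a large $B$ in this half-line. Let $m$ equal $M$ on $[B,b]$ and then decrease to $c$, slowly enough for the given $\eta$. The same lemmas give $\limsup\Psi/h\le c$.

Finally, let $c:=J_B-2\delta(1+J)>0$. On $[B,b]$ let $m$ be a constant not exceeding $\min(c,\Psi(b)/h(B))$, and then let it increase slowly to $c$. By Lemma 6.1(ii), $\mathcal G^Aw\ge\delta\bar\nu$. Lemma 3.2(ii) gives $\liminf\Psi/h\ge c$.

It remains to let $B\to\infty$ and $\delta\to0$. $\square$

### 6.3. Positive interest rate and tails of exponential type

Here we prove Theorem 1.2(ii). The idea is that a large capital, if it is lost at all, is almost entirely lost within a very short time, during which investments have little effect.

Let $X^0_t:=e^{rt}(u-Y_t)$ be the capital for $A=0$. By Lemma 8.1, the tail of $Y_t$ belongs to $\mathcal L(\gamma)$ for $0<t\le\infty$. Fix an integer $k\ge3$ with $kr>\kappa_{-1/2}$; the last quantity is finite by the proof of Lemma 2.1. Put
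$$V(x):=\mathbf E(Y_\infty-x)_+^k .$$
Then $V\in C^2$, and as $x\to\infty$
$$V(x)\sim k!\,\gamma^{-k}\mathbf P(Y_\infty>x),\qquad V'\sim-\gamma V,\qquad V''\sim\gamma^2V .$$
The process $e^{-krt}V(X^0_t)=\mathbf E[(Y_\infty-u)_+^k\,|\,\mathcal F_t]$ is a martingale, so $\mathcal G^0V=krV$. By the Minkowski inequality $V^{1/k}$ is convex. Hence so is $\sqrt V$, which means that $a_V'\ge-1/2$.

Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $\Psi/V$ at infinity. We must show that they are equal, positive and finite.

**Lemma 6.2.** $0<\ell_-\le\ell_+<\infty$.

*Proof.* The Markov property gives $\Psi_0(u)\mathbf P(Y_\infty>0)\le\mathbf P(Y_\infty>u)$, so $\ell_+<\infty$. By (8.2),
$$\int_{z>x+1}(z-x)^k\nu(dz)\le C\bar\nu(x+1),\qquad x\ge0. \tag{6.3}$$
So there is $M\ge V(-1)$ such that $\int_{z>x+1}V(x-z)\nu(dz)\le M\bar\nu(x+1)$ for all $x\ge0$. Put $w:=V/M$ on $[-1,\infty[$ and $w:=1$ elsewhere. Then $\mathcal G^0w\ge krw$ on $]0,\infty[$. By (3.2), $\mathcal G^Aw\ge(kr-\kappa_{-1/2})w$ there. Lemma 3.2(ii) gives $\Psi\ge w$. $\square$

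Put $\gamma_t:=\gamma e^{-rt}$. For a Borel function $F$ with $0\le F\le CV$ on $\mathbb R$, define
$$\langle F\rangle_t:=\int F(x)e^{\gamma_tx}dx\Big/\int V(x)e^{\gamma_tx}dx,\qquad t>0 .$$
As $u\to\infty$ we have $\mathbf P(X_t^0<x)/\mathbf P(Y_t>u)\to e^{\gamma_tx}$. By (8.2) this ratio is at most $Ce^{\gamma'x}$ for $x\ge0$, with any $\gamma'\in\,]\gamma_t,\gamma[$, and at most $Ce^{\gamma_tx/2}$ for $x<0$. These bounds give the uniform integrability of $V$. Since $\mathbf EV(X^0_t)=e^{krt}V(u)$, we obtain, for almost everywhere continuous $F$,
$$\lim_{u\to\infty}\mathbf EF(X_t^0)/V(u)=e^{krt}\langle F\rangle_t. \tag{6.4}$$

For $\delta>0$ put $\epsilon_t:=\mathbf P(e^{rt}\sup_{s\le t}|Y_s|>\delta)$. Then $\epsilon_t\to0$ as $t\to0$. Given that $X^0$ is ruined by time $t$, we have $X^0_t\le\delta$ with probability at least $1-\epsilon_t$. Lemma 3.1 therefore gives $(1-\epsilon_t)\Psi(u)\le\mathbf E\Psi(X_t^0-\delta)$. Also, $\langle\Psi(\cdot-\delta)\rangle_t=e^{\gamma_t\delta}\langle\Psi\rangle_t$. Since $\delta$ is arbitrary, (6.4) implies
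$$\ell_+\le\liminf_{t\to0}\langle\Psi\rangle_t. \tag{6.5}$$

The next lemma bounds what trading can achieve in a short time. Define $c$ by $\mathbf ED_t^2=e^{ct}$. It is finite because $2y^*\in\mathcal C$.

**Lemma 6.3.** *Let $b>0$, and let $F>0$ be a $C^2$-function on $[b,\infty[$ such that $\sqrt F$ is convex and $\gamma/2\le-F'/F\le2\gamma$. For every $\delta>0$ there is a continuous function $\tilde F$ on $\mathbb R$, equal to $F$ on a half-line $[b',\infty[$ and satisfying $0\le\tilde F(x)\le C(1+x^-)^2$, with the following property. For all $u>b$, all $t\le1$ and all strategies,*
$$e^{-ct}\,\mathbf E\tilde F(X^0_t)\le\mathbf E[F(X_t);\,t<\sigma_b]+\delta\,\mathbf P(\tau<\infty).$$

*Proof.* To the left of $b'>b$, let $\tilde F^{1/2}$ be the tangent to $F^{1/2}$ at $b'$. Then $\tilde F^{1/2}$ is convex and decreasing on $\mathbb R$, and $\tilde F\le F$ on $[b,\infty[$. Moreover, $\tilde F(x)\le\eta(1+x^-)^2$ on $\mathbb R$, where $\eta\to0$ as $b'\to\infty$.

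We have $X_t=X_t^0+e^{rt}G_t$. Lemma 2.2 and the Jensen and Cauchy–Schwarz inequalities give
$$\tilde F^{1/2}(X_t^0)\le\mathbf E_{\mathbf Q}[\tilde F^{1/2}(X_t)\,|\,P]\le e^{ct/2}\big(\mathbf E[\tilde F(X_t)\,|\,P]\big)^{1/2}.$$
So $e^{-ct}\mathbf E\tilde F(X^0_t)\le\mathbf E\tilde F(X_t)$. It suffices to prove that
$$\mathbf E[(1+X_t^-)^2;\,\sigma_b\le t]\le C\,\mathbf P(\tau<\infty),$$
with $C$ independent of $u$, $t$ and the strategy.

By Lemma 3.1, $\Psi(b)\mathbf P(\sigma_b\le t)\le\mathbf P(\tau<\infty)$. Next, $X_t^-=0$ on $\{\tau>t\}$. On $\{\tau\le t\}$ we have $X_t^-\le e^r(X_\tau^-+\zeta)$, where $\zeta$ is a copy of $Y_1^*$ independent of $\mathcal F_\tau$, and $\mathbf E\zeta^2<\infty$. Finally, by S.2 only a claim can make $X_\tau$ negative. The compensation formula and (6.3) then give
$$\mathbf E[X_\tau^2;\,X_\tau<-1,\ \tau<\infty]\le C\,\mathbf E\int_0^\tau\bar\nu(X_s+1)ds\le C\,\mathbf P(\tau<\infty).\qquad\square$$

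**Proof of Theorem 1.2(ii).** Put $W:=\gamma\int V(x)e^{\gamma x}dx$. There are two cases.

*1) $W=\infty$.* As $t\to0$, the probability measures proportional to $V(x)e^{\gamma_tx}dx$ escape to $+\infty$. Suppose that $\ell_-<\ell'<\ell<\ell_+$, and put $\Gamma:=\{x:\Psi(x)>\ell V(x)\}$. By (6.5), $\langle\mathbf 1_\Gamma V\rangle_t\to1$. Since $V\in\mathcal L(\gamma)$, we also have $\langle\mathbf 1_\Gamma(\cdot+y)V\rangle_t\to1$ for each $y$.

Take $s>0$ with $\ell e^{-\gamma s}>\ell'$, and a smooth probability density $g$ with support in $]0,s[$. Put
$$\chi(x):=\int\mathbf 1_\Gamma(x+y)g(y)\,dy .$$
Then $0\le\chi\le1$, the derivatives $\chi'$ and $\chi''$ are bounded, and $\langle\chi V\rangle_t\to1$. If $x$ is large and $\chi(x)>0$, the monotonicity of $\Psi$ gives $\Psi(x)\ge\ell'V(x)$.

Let $F:=(\ell_--\eta/2+\eta\chi)V$. If $\eta>0$ is small and $b$ is large, then $F\le\Psi$ on $[b,\infty[$. In addition, $F'/F$ is close to $-\gamma$ and $F''/F$ is close to $\gamma^2$ there, so Lemma 6.3 applies. Together with Lemma 3.1 it gives
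$$(1+\delta)\Psi(u)\ge e^{-ct}\mathbf E\tilde F(X_t^0).$$
By (6.4),
$$(1+\delta)\ell_-\ge\lim_{t\to0}\langle\tilde F\rangle_t=\ell_-+\eta/2 .$$
For small $\delta$ this is a contradiction. Hence $\ell_-=\ell_+$.

*2) $W<\infty$.* Now $J=\gamma\int_{\mathbb R}\Psi(x)e^{\gamma x}dx$ is finite, and $\langle F\rangle_t\to\gamma W^{-1}\int F(x)e^{\gamma x}dx$ as $t\to0$. By (6.5), $\ell_+\le J/W$.

Fix a small $\delta>0$. By (6.2) there are $B$ and $b>B$ such that
$$\int_{z>x-B}\Psi(x-z)\nu(dz)\ge(J-\delta)\bar\nu(x),\qquad x\ge b .$$
After increasing $b$, Section 8.2 provides a function $F$ as in Lemma 6.3 with $(1-2\delta)\bar\nu\le F\le\bar\nu$ on $[b,\infty[$. For any strategy, Lemma 3.1 and the compensation formula give
$$\mathbf P(\tau<\infty)\ge\mathbf E[\Psi(X_{\sigma_b});\sigma_b\le t]\ge(J-\delta)\int_0^t\mathbf E[F(X_s);s<\sigma_b]\,ds .$$
Let $\tilde F$ and $b'$ be given by Lemma 6.3. Let $u>b'$, $t\le1$, and $\sigma':=\inf\{s:X^0_s\le b'\}$. Using the compensation formula again, now for $X^0$, we get
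$$(1+\delta J)\Psi(u)\ge(J-\delta)e^{-ct}\int_0^t\mathbf E\tilde F(X^0_s)ds\ge(J-\delta)(1-2\delta)e^{-ct}\,\mathbf P(\sigma'\le t,\ X^0_{\sigma'}<0).$$
By the Markov property at $\sigma'$,
$$\mathbf P(\sigma'\le t,\ X^0_{\sigma'}<0)\ge\mathbf P(X_t^0<-\delta)-\epsilon_t\mathbf P(\sigma'\le t),$$
$$(1-\epsilon_t)\mathbf P(\sigma'\le t)\le\mathbf P(X^0_t\le e^rb'+\delta).$$
Divide by $V(u)$, let $u\to\infty$ using (6.4), and then let $t\to0$. This gives
$$(1+\delta J)\ell_-\ge(J-\delta)(1-2\delta)e^{-\gamma\delta}/W .$$
Letting $\delta\to0$, we conclude that $\ell_-=\ell_+=J/W$. $\square$

**Remark 6.4.** Theorems 1.2 and 1.3 do not cover all regular cases. For instance, if $r>0$ and $L_1$ has all positive exponential moments, we have proved only (1.2).

## 7. Examples

**Example 1.** Let $R_t=\mu t+\sigma W_t$, where $W$ is a Wiener process and $\mu,\sigma>0$. Suppose that $K$ contains a positive number. Then $y^*=\mu/\sigma^2$ and $\kappa=\mu^2/(2\sigma^2)$. So the function $I$ does not depend on $K$, however strict the limit on the risky proportion. For $K=\mathbb R$ we have $\kappa_\xi=\kappa/(1+\xi)$, and in case (F)
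$$\Psi(u)\sim\frac{\bar\nu(u)}{r\alpha+\kappa\alpha/(1+\alpha)},$$
cf. [11, 17]. For lognormal and heavy-tailed Weibull claims and $r=0$, Theorem 1.3 gives $\Psi(u)\sim\bar\nu(u)/\kappa$ in every market satisfying our assumptions.

**Example 2.** Consider the model with negative risk sums of [18]: the process $P$ has only upward jumps and is not a subordinator. Let $r=0$. The function $\psi$ is finite on $[0,\infty[$ and tends to infinity, so the equation $\psi(\gamma)=\kappa$ has a positive root. The other hypotheses of Theorem 1.2(i) hold automatically. Hence $\Psi(u)\sim C_\infty e^{-\gamma u}$ with $C_\infty>0$, even if $\mathbf EP_1<0$.

**Example 3.** Theorem 1.1 applies to irregular claims. For $r=0$ the moment $\mathbf Ee^{sY_T}$ is finite exactly when $\psi(s)<\kappa$. Therefore, for every law of claims,
$$\limsup_{u\to\infty}u^{-1}\ln\Psi(u)=-\sup\{s\ge0:\psi(s)<\kappa\}.$$
Now let $r\ge0$ and $N<\infty$, and suppose that $0<\bar\nu(u)\le C\bar\nu(2u)$ for $u\ge1$. Iterating (4.1), we see that $\varphi_\kappa/\bar\nu$ is bounded at infinity. Lemmas 4.1 and 5.3 and Theorem 1.1 then give
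$$\Psi(u)\asymp\int_u^\infty\bar\nu(v)\frac{dv}v .$$

**Example 4.** Let $r>0$, and let $P$ be the Cramér–Lundberg process with claim intensity $\lambda$. Theorem 1.2(ii) covers all gamma and all phase-type claims. For exponential claims with parameter $\gamma$, the law of $Y_\infty$ is a shifted gamma law with shape $\lambda/r$. Thus
$$\Psi(u)\sim Cu^{\lambda/r-1}e^{-\gamma u},$$
and the risky assets affect only the constant. For a geometric Brownian motion, compare [3, 4].

## 8. Appendix: tails of distributions

### 8.1. The classes $\mathcal L(\gamma)$ and $\mathcal S(\gamma)$

Let $\nu_1$ be the restriction of $\nu$ to $]1,\infty[$, normalized to be a probability. We write $\bar\nu\in\mathcal S(\gamma)$ if $\bar\nu\in\mathcal L(\gamma)$ and
$$\overline{\nu_1*\nu_1}(x)/\bar\nu_1(x)\to2\int e^{\gamma z}\nu_1(dz)<\infty .$$
Split the integral $\int\bar\nu_1(x-z)\nu_1(dz)/\bar\nu_1(x)$ at $B$ and $x-B$. As $x\to\infty$ and then $B\to\infty$, each of the two outer parts tends to $\int e^{\gamma z}\nu_1(dz)$. Hence
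$$\lim_{B\to\infty}\limsup_{x\to\infty}\frac1{\bar\nu(x)}\int_{B<z\le x-B}\bar\nu(x-z)\nu(dz)=0. \tag{8.1}$$

Let $U\in\mathcal L(\gamma)$ be bounded and nonincreasing on $\mathbb R$. The Potter bounds [6, Th. 1.5.6] show that for each $\delta>0$ there is $C$ such that
$$U(x+y)\le Ce^{-(\gamma-\delta)y}U(x),\qquad U(x-y)\le Ce^{(\gamma+\delta)y}U(x),\qquad x,y\ge0. \tag{8.2}$$
For the claims we apply this to $U(x)=\bar\nu(x\vee1)$.

### 8.2. Smooth equivalents

In case (F) the function $\beta$ is constant. The function $h$ of Section 6.2 is then given by the smooth variation theorem [6, Th. 1.8.2].

Let a nonincreasing function $U>0$ satisfy the relation in (G). It is classical, see [21, Ch. 1], that $a(x)=o(x)$ and that $U$ decays faster than any power. Moreover, $\int_x^\infty U\sim a(x)U(x)$, and this integral satisfies the same relation with the same $a$.

Following Balkema and de Haan [2], put $U_0:=U$, $U_{j+1}(x):=\int_x^\infty U_j$ and $h:=U_3^4/U_4^3$. Then $h\in C^2$. Since $U_j\sim a^jU$, differentiation gives
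$$h\sim U,\qquad h'/h\sim-1/a,\qquad(h'/h)'=o(a^{-2}).$$
Thus $a_h\sim a$ and $a_h'\to0$. If $U\in\mathcal L(\gamma)$, then $1/a\to\gamma$.

In Section 6.2 we take $U=\bar\nu/\beta$ if $r=0$. If $r>0$, we take $U=N/r$, which is equivalent to $a(x)\bar\nu(x)/(rx)$ and hence to $\bar\nu/\beta$. In Section 6.3 we take $U=(1-\delta)\bar\nu$.

### 8.3. The tail of the discounted loss

The following lemma is an instance of a known property of infinitely divisible laws. We include a short proof.

**Lemma 8.1.** *Let $r>0$ and $\bar\nu\in\mathcal L(\gamma)$, $\gamma>0$. Then the tail of $Y_t$ belongs to $\mathcal L(\gamma)$ for every $t\in\,]0,\infty]$.*

*Proof.* Since $\mathbf E\ln^+|L_1|<\infty$, the limit $Y_\infty$ exists. The law of $Y_t$ is infinitely divisible. Its Lévy measure $\nu^{(t)}$ has the tail
$$\int_0^t\bar\nu(xe^{rs})ds\sim\frac{\bar\nu(x)}{\gamma rx}.$$
So the bounded function $g(x):=\int_{z>x\vee1}z\,\nu^{(t)}(dz)$ belongs to $\mathcal L(\gamma)$.

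Let $\zeta$ be the compound Poisson component of $Y_t$ corresponding to the restriction of $\nu^{(t)}$ to $]1,\infty[$. By the Mecke formula,
$$\Theta(x):=\mathbf E[\zeta;\,\zeta>x]=\mathbf Eg(x-\zeta).$$
For fixed $B$ the ratio $g(x-B)/g(x)$ is bounded on $\mathbb R$, and hence so is $\Theta(x-B)/\Theta(x)$. Therefore
$$\mathbf P(\zeta>x-B)\le\frac{\Theta(x-B)}{x-B}=o(\Theta(x)).$$
So the event $\{\zeta>x-B\}$ is negligible in $\mathbf Eg(x+y-\zeta)$ for every fixed $y$. Taking $B$ large, we get $\Theta\in\mathcal L(\gamma)$. It follows that $\mathbf P(\zeta>x)\sim\Theta(x)/x$, which is also in $\mathcal L(\gamma)$.

The remainder $Y_t-\zeta$ is independent of $\zeta$ and has all positive exponential moments. By (8.2) and dominated convergence, $\mathbf P(Y_t>x)\sim\mathbf Ee^{\gamma(Y_t-\zeta)}\,\mathbf P(\zeta>x)$. $\square$
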